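# The exact meson spectrum of supersymmetric D7-branes in the Pilch–Warner geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two inequivalent D7-brane probes in the $\mathcal N=1$ Pilch–Warner $AdS_5$ background and show that each preserves all eight supercharges. We diagonalise the full quadratic bosonic action, including the mixing between the gauge field and the transverse scalars. This gives the complete Kaluza–Klein spectrum of scalar, spinor and vector mesons in closed form, and its protected part reproduces the superconformal index. The ground-state shifts reported earlier for this background are absent, and the D5-brane considered earlier is unstable.

## 1 Introduction

The AdS/CFT correspondence [1] turns the spectrum of a strongly coupled large-$N$ gauge theory into a problem of small oscillations. Quarks are added by probe D7-branes [2], whose normal modes are the mesons. In $AdS_5\times S^5$ these modes are known completely [3–5], also in global coordinates [6], and all of them are protected.

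With $\mathcal N=1$ supersymmetry most mesons are unprotected. Their spectra have been studied on the conifold [7,8]. A harder case is the warped Pilch–Warner (PW) solution [9,10], which carries three-form flux and is dual to the Leigh–Strassler fixed point [11]. Its closed-string spectrum was found in [12]. D7-brane embeddings are known in the related $\mathcal N=2^*$ geometry [13] and, perturbatively in the masses, in $\mathcal N=1^*$ [14].

The closest earlier work is that of Rashkov and Vetsov [15]. They treated the transverse scalars of a D7- and a D5-brane in the PW background with the gauge field set to zero. They found unexplained shifts between ground-state energies and conformal dimensions, and left open whether their branes are supersymmetric.

Here we solve the full problem for the D7-brane of [15], which we call brane I, and for a second, inhomogeneous one, brane II. They describe massless quarks coupled to the massive and to a massless adjoint field respectively. On each brane there is one $\mathcal N=1$ vector multiplet for every scalar harmonic on $S^3$. Its primary has R-charge $r$ and dimension

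$$\Delta_{\rm I}=1+\sqrt{1+3j(j+1)-\tfrac34r^2},\qquad j=\tfrac k2,\quad r=-j,\dots,j, \tag{1.1}$$

$$\Delta_{\rm II}=1+\sqrt{1+\tfrac32k(k+2)+\tfrac34r^2-\tfrac98m^2},\qquad r=\tfrac m2+m'. \tag{1.2}$$

Here $k=0,1,2,\dots$ is the degree of the harmonic and $j$ is the $SU(2)$ spin. The integers $m,m'$ are such that $k-|m|-|m'|$ is even and non-negative. The only other multiplets form one chiral tower and its conjugate, with

$$\Delta^c_{\rm I}=\tfrac32+\tfrac34k\quad(\text{spin } j=\tfrac k2),\qquad \Delta^c_{\rm II}=\tfrac94+\tfrac34k. \tag{1.3}$$

To our knowledge these spectra are new. Two ideas are borrowed from closed-string spectroscopy. One is to use round-sphere harmonics and Killing vectors on a deformed sphere [16,12]. The other is to build all modes from scalar eigenfunctions, up to a cohomological remainder [17].

Section 2 derives the quadratic action, and section 3 establishes supersymmetry. Section 4 computes the D7 spectrum, and section 5 treats the D5-brane. The appendices contain two explicit calculations.

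## 2 General setup

We first write the background in Cartesian form and then expand the brane action.

### 2.1 Pilch–Warner geometry

Let $|z_1|^2+|z_2|^2+|z_3|^2=1$, where $(z_1,z_2,\bar z_3)$ are the coordinates $u^i$ of [9]. Define

$$X=1+|z_3|^2,\quad \Pi=z_1dz_2-z_2dz_1,\quad \eta={\rm Im}(\bar z_1dz_1+\bar z_2dz_2-\bar z_3dz_3).$$

The axion and dilaton vanish. With unit AdS radius, eqs. (2.8) and (3.14) of [9] read

$$ds^2=X^{1/2}(ds^2_{AdS_5}+ds_5^2),\qquad ds_5^2=\frac{4}{3X}\Big(|dz_1|^2+|dz_2|^2+\tfrac12|dz_3|^2\Big)+\frac{4\eta^2}{9X^2}, \tag{2.1}$$

$$A_2=B+iC_2=\frac\kappa X\,(d\bar z_3\wedge\Pi-\bar z_3\,d\Pi),\qquad \kappa=(2/3)^{3/2}. \tag{2.2}$$

A constant phase of $A_2$ has been absorbed in $z_3$.

Let ${\rm vol}$ be the $AdS_5$ volume form and $H=dB$. The five-form is $4\,{\rm vol}$ plus its dual. The seven-form is ${\rm vol}\wedge Y$ with $Y=\pm X*_5dC_2$, and the Bianchi identity $dY=-4H$ fixes the sign. Appendix A gives

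$$Y={\rm Re}\,[-4A_2+\kappa\,d(\bar z_3\Pi)]. \tag{2.3}$$

The background has eight Killing spinors and symmetry $SU(2)\times U(1)_R$. The $z_i$ have R-charges $(\frac12,\frac12,1)$. With $N_i=z_i\partial_{z_i}-\bar z_i\partial_{\bar z_i}$, put

$$t=\tfrac34(N_1+N_2)+\tfrac32N_3,\qquad T=it.$$

Then $T$ is a real vector field, and $t=\frac32r$ on functions of R-charge $r$.

### 2.2 D-brane embeddings and their field content

The branes wrap $AdS_5\times\Sigma$, where

$$\Sigma_{\rm I}=\{z_3=0\},\qquad \Sigma_{\rm II}=\{z_1=0\}.$$

Each $\Sigma$ is oriented as the boundary of the unit ball in $\mathbb C^2$. The pullbacks of $B$ and $Y$ vanish on both. Let $g$ be the metric induced by $ds_5^2$, and let $\mu=X{\rm vol}_g$. On $\Sigma_{\rm I}$,

$$g=\tfrac43|\Pi|^2+\tfrac{16}9\eta^2,\qquad *d\eta=2\eta,\qquad *d\Pi=\tfrac32\Pi. \tag{2.4}$$

On $\Sigma_{\rm II}$ put $z_2=ce^{i\alpha}$ and $z_3=se^{i\beta}$, with $s=\sin\theta$ and $c=\cos\theta$. Then

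$$g^{-1}=\tfrac32\partial_\theta^2+\big(\tfrac32\tan^2\theta+\tfrac9{16}\big)\partial_\alpha^2+\tfrac34\partial_\alpha\partial_\beta+\big(\tfrac32\cot^2\theta+\tfrac94\big)\partial_\beta^2, \tag{2.5}$$

and $\mu=-\frac89sc\,d\theta\wedge d\alpha\wedge d\beta$. On both branes $\mu$ is a constant multiple of the round volume form.

The bosonic fields are an $AdS_5$ gauge field $a_\mu$, an internal one-form $a$, and the complex displacement $w=\delta z_3$ or $w=\delta z_1$. Let $\iota_w$ denote contraction with the displacement followed by pullback, and set

$$\varphi=a+\iota_wB,\qquad h=\iota_wH,\qquad \tilde h=\iota_wY.$$

To first order, the internal part of the gauge-invariant field strength $\mathcal F$ is $d\varphi+h$, and the pullback of $Y$ is $d\tilde h-4h$.

The Wess–Zumino (WZ) term is a primitive of ${\rm vol}\wedge(Y\wedge\mathcal F+2\mathcal F\wedge\mathcal F)$, since the purely internal fluxes enter only beyond quadratic order. Scale all fluctuations by a parameter and integrate it from 0 to 1. The coefficient of ${\rm vol}$ is

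$$\tfrac12\big[\tilde h\wedge(d\varphi+h)+\varphi\wedge(d\tilde h-4h)\big]+2\varphi\wedge(d\varphi+h)\simeq2\varphi\wedge d\varphi+\tilde h\wedge d\varphi+\tfrac12\tilde h\wedge h,$$

where $\simeq$ means equality up to a total derivative. Appendix A shows that

$$\tilde h=\varsigma X*h,\qquad \varsigma_{\rm I}=+1,\quad \varsigma_{\rm II}=-1. \tag{2.6}$$

Adding the Dirac–Born–Infeld (DBI) term gives

$$S^{(2)}=-T_7\int{\rm vol}\wedge\mu\,\Big[\tfrac14(\partial_\mu a_\nu-\partial_\nu a_\mu)^2+\tfrac12|\partial_\mu\varphi-da_\mu|^2+\tfrac\gamma2|\partial_\mu w|^2+V\Big], \tag{2.7}$$

$$V=V_0+\tfrac12|d\varphi|^2-2\,\frac{\varphi\wedge d\varphi}{\mu}+(1-\varsigma)\Big(d\varphi\cdot h+\tfrac12|h|^2\Big). \tag{2.8}$$

Here $d$ acts on $\Sigma$, forms are contracted with $g$, and $\gamma_{\rm I}=\frac23$, $\gamma_{\rm II}=\frac43$. The term $V_0$ is the second variation of the volume:

$$V_0^{\rm I}=\tfrac13|dw|^2-\tfrac13{\rm Im}(\bar wTw)-\tfrac54|w|^2,\qquad V_0^{\rm II}=\tfrac23c^2|d\zeta|^2+X\,{\rm Im}(\bar\zeta\partial_\alpha\zeta), \tag{2.9}$$

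with $\zeta=w/z_2$.

For brane I, the volume at constant $w$ is proportional to $X^2v(\frac34v+\frac14v^2)^{1/2}$ with $v=(1-|w|^2)/X$. This gives the mass term, and the cross term in $\eta^2$ gives the first-order term. For brane II see appendix A.

The antibrane has the opposite WZ sign. This flips both $\varsigma$ and the sign of $\varphi\wedge d\varphi$ in (2.8).

## 3 Kappa symmetry

In this section we show that both branes are supersymmetric. The argument does not need the explicit Killing spinors.

### 3.1 The projection condition

Let $\mathcal I$ be the rotation by $\pi$ of the transverse coordinate, $z_3$ or $z_1$, combined with $-1\in SL(2,\mathbb Z)$. This is the involution familiar from O7-planes [18], but we do not quotient by it. Each factor reverses (2.2) and preserves the metric and five-form, so $\mathcal I$ is a symmetry of the background.

All bosonic brane fluctuations are odd under $\mathcal I$. The action therefore has no linear term, and both embeddings solve the equations of motion.

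On the complex Weyl spinor of type IIB supergravity, $-1\in SL(2,\mathbb Z)$ acts as $\pm i$. On the brane, the rotation acts as $\pm\Gamma_{89}$, where 8 and 9 are the normal directions. By chirality,

$$\mathcal I\,|_{AdS_5\times\Sigma}=\pm i\Gamma_{01\dots7}=\pm\Gamma_\kappa ,$$

where $\Gamma_\kappa$ is the kappa symmetry matrix of a D7-brane with $\mathcal F=0$ [19].

A Killing spinor is determined by its value at one point, so $\mathcal I^2=1$ on Killing spinors. The eight Killing spinors form an irreducible real representation of $so(4,2)$, which commutes with $\mathcal I$. Hence $\mathcal I$ has the same eigenvalue on all of them. For one sign of the WZ term, $\Gamma_\kappa\epsilon=\epsilon$ therefore holds for all eight, and for the other sign it holds for none.

### 3.2 Multiplets and the sign of the charge

The fluctuations of the supersymmetric brane fill unitary representations of $su(2,2|1)$. We use their classification, tabulated in [20]. A multiplet whose bosons are only scalars and vectors is of one of two kinds.

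A *vector multiplet* has a scalar primary $O$ with $\Delta\ge2+\frac32|r|$, and contains the following states.

| State | Type | Dimension | R-charge |
|---|---|---|---|
| $O$ | scalar | $\Delta$ | $r$ |
| $QO,\ \bar QO$ | spinors | $\Delta+\frac12$ | $r\mp1$ |
| $Q\bar QO$ | vector | $\Delta+1$ | $r$ |
| $Q^2O,\ \bar Q^2O$ | scalars | $\Delta+1$ | $r\mp2$ |
| $Q^2\bar QO,\ \bar Q^2QO$ | spinors | $\Delta+\frac32$ | $r\mp1$ |
| $Q^2\bar Q^2O$ | scalar | $\Delta+2$ | $r$ |

The states containing $\bar Q^2$ are absent if $\Delta=2+\frac32r$. Those containing $Q^2$ are absent if $\Delta=2-\frac32r$.

A *chiral multiplet* contains a scalar with $\Delta=\frac32r$, a spinor $(\Delta+\frac12,r-1)$ and a scalar $(\Delta+1,r-2)$. It is accompanied by its conjugate.

These facts exclude both antibranes.

On $\Sigma_{\rm I}$, the constant mode of $a_\mu$ is massless. Its multiplet must contain an $SU(2)\times U(1)_R$ invariant scalar with $\Delta=2$, that is $M^2=-4$. The only invariant scalar mode is $\varphi\propto\eta$. By (2.4) and (2.8) it has $M^2=4-8$ on the brane and $M^2=4+8$ on the antibrane.

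On $\Sigma_{\rm II}$, the antibrane has $\varsigma=+1$, so $w$ decouples and obeys

$$M^2\zeta=-c^{-2}\,{\rm div}_\mu(c^2\,{\rm grad}\,\zeta)-\frac{3iX}{2c^2}\partial_\alpha\zeta.$$

By (2.5), the regular mode $w=1$ has $M^2=-\frac{63}{16}$. Thus $\Delta=\frac74$ or $\frac94$, with $|r|=\frac12$. No multiplet above contains such a scalar.

The supersymmetric sign is therefore the one used in (2.8), for both branes.

## 4 D7-brane fluctuations and the meson spectrum

We now find variables in which the mass operator has constant coefficients, and diagonalise it for both branes at once.

### 4.1 The mass operator

Let $J(x,y)=x\partial_{\bar y}-y\partial_{\bar x}$, which is an $su(2)$ raising operator on the round $S^3$. Define complex vector fields $D_i$ with R-charges $r_i$:

$$\begin{aligned}{\rm I}:&\quad D_1=\sqrt3\,J(z_1,z_2),&&D_2=0,&&(r_1,r_2)=(1,1),\\ {\rm II}:&\quad D_1=\tfrac3{\sqrt2}J(z_2,z_3),&&D_2=\sqrt{\tfrac32}\,J(\bar z_2,z_3),&&(r_1,r_2)=(\tfrac32,\tfrac12).\end{aligned}$$

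With respect to $\mu$ we have $D_i^\dagger=-\bar D_i$. On brane II the two fields lie in different $su(2)$ factors of $so(4)$, with $[D_1,D_1^\dagger]=\frac92(N_2+N_3)$ and $[D_2,D_2^\dagger]=\frac32(N_3-N_2)$. On brane I, $[D_1,D_1^\dagger]=3(N_1+N_2)$. In both cases

$$[D_1,D_2]=[D_1,D_2^\dagger]=0,\qquad [t,D_i]=\tfrac32r_iD_i,\qquad \sum_i[D_i,D_i^\dagger]=4t. \tag{4.1}$$

From (2.4), (2.5) and the coordinate form (B.1) one also finds

$$g^{-1}=T\otimes T+\sum_i{\rm Re}\,(D_i\otimes\bar D_i),\qquad \sum_i\mu({\rm Re}\,D_i,{\rm Im}\,D_i,T)=1. \tag{4.2}$$

For a one-form write $[\varphi]=(\varphi(T),\varphi(D_1),\varphi(D_2))$. Collect all scalars into one real and two complex functions,

$$\Phi=(\sigma,q_1,q_2)=[\varphi]+\Xi,\qquad \Xi_{\rm I}=\big(0,0,\sqrt{2/3}\,w\big),\quad \Xi_{\rm II}=\big(0,0,\tfrac43w\big)-[\iota_wB].$$

The vector $\Xi$ is pointwise orthogonal to every $[\varphi]$, and $|\Xi|^2=\gamma|w|^2$. This is immediate for brane I and is shown in appendix B for brane II. So $(\varphi,w)\mapsto\Phi$ is a smooth pointwise isometry onto $\mathbb R\oplus\mathbb C^2$. The scalar kinetic term becomes $\frac12|\partial_\mu\Phi-[da_\mu]|^2$.

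Put $t_i=t-\frac32r_i$, which measures $\frac32$ times the R-charge of a mode of $q_i$. Define two first-order operators,

$$\mathsf N\Phi=\Big({\rm Im}\sum_iD_i^\dagger q_i-2\sigma,\ \ iD_i\sigma+t_iq_i\Big),\qquad \mathsf F\Phi=D_1q_2-D_2q_1.$$

The operator $\mathsf N$ is symmetric for $\langle\Phi,\Phi'\rangle=\int\mu\,(\sigma\sigma'+{\rm Re}\sum\bar q_iq_i')$. The key identity is

$$\int\mu\,V=\tfrac12\langle\Phi,\mathsf M\Phi\rangle,\qquad \mathsf M=\mathsf N(\mathsf N+4)+\mathsf F^\dagger\mathsf F. \tag{4.3}$$

To prove it, first take $\Phi=[\varphi]$. By (4.1),

$$\mathsf N[\varphi]=\Big(-\sum_id\varphi({\rm Re}\,D_i,{\rm Im}\,D_i),\ \ i\,d\varphi(D_i,T)\Big),\qquad \mathsf F[\varphi]=d\varphi(D_1,D_2).$$

By (4.2), $|\mathsf N[\varphi]|^2+|\mathsf F[\varphi]|^2$ equals $|d\varphi|^2$ plus twice the Pfaffian of $d\varphi$ on the four vectors ${\rm Re}\,D_i,{\rm Im}\,D_i$. That Pfaffian vanishes in three dimensions. The second relation in (4.2) gives $\langle[\varphi],\mathsf N[\varphi]\rangle=-\int\varphi\wedge d\varphi$. This reproduces the terms of (2.8) quadratic in $\varphi$.

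On brane I there are no mixed terms on either side of (4.3). On $q_2$,

$$\mathsf M=t_2(t_2+4)+D_1^\dagger D_1=\Lambda-t-\tfrac{15}4, \tag{4.4}$$

with $\Lambda$ as in (4.5) below. This is the operator that follows from $V_0^{\rm I}$. On brane II, the mixed terms and the terms quadratic in $w$ are verified in appendix B.

### 4.2 Vector fluctuations

The modes $\Phi=[d\lambda]$ are absorbed by $a_\mu$. By (2.7), (4.1) and (4.2), the vector mass operator is

$$\Lambda=-{\rm div}_\mu\,{\rm grad}=\sum_iD_i^\dagger D_i+t^2+2t=\sum_iD_iD_i^\dagger+t^2-2t. \tag{4.5}$$

It is diagonal on round harmonics $\psi$ of degree $k$ with definite charges. Writing $(N_2,N_3)=(m,m')$ on brane II, the $su(2)$ Casimirs give

$$\Lambda_{\rm I}=3\big[j(j+1)-r^2\big]+\tfrac94r^2,$$

$$\Lambda_{\rm II}=\tfrac98\big[k(k+2)-(m+m')^2\big]+\tfrac38\big[k(k+2)-(m-m')^2\big]+\tfrac94r^2 .$$

Set $\nu=\sqrt{1+\Lambda}$. The vector has dimension $2+\nu$, and $1+\nu$ equals (1.1) or (1.2).

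The operators $\sum D_i^\dagger D_i$ and $\sum D_iD_i^\dagger$ act on $\psi$ with eigenvalues $P_+$ and $P_-$, where

$$P_\pm=\nu^2-(t\pm1)^2\ge0.$$

### 4.3 Scalar fluctuations

All our operators preserve the finite-dimensional space of harmonics of degree $k$, so we fix $k$. We complexify, treating $q_i$ and $\bar q_i$ as independent.

Since $\mathsf F$ annihilates $q_i=D_i\psi$, the pairs $(q_1,q_2)$ split orthogonally into three parts: the image of $D=(D_1,D_2)$, the image of $\mathsf F^\dagger$, and the space

$$\mathcal K=\Big\{q:\ \sum_iD_i^\dagger q_i=0,\ \ D_1q_2=D_2q_1\Big\}.$$

The following list is therefore exhaustive.

**(i)** Take $(\sigma,q_i,\bar q_i)=(e_0\psi,\ e_+D_i\psi,\ e_-\bar D_i\psi)$. Here $\mathsf F=0$, and $\mathsf N$ acts on $(e_0,e_+,e_-)$ by

$$\begin{pmatrix}-2&P_+/2i&-P_-/2i\\ i&t&0\\-i&0&-t\end{pmatrix}.$$

The characteristic polynomial is $\lambda\,[(\lambda+1)^2-\nu^2]$, and $\lambda=0$ is the gauge mode. Since $M^2+4=(\lambda+2)^2$, the other two modes have

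$$\Delta=1+\nu\quad\text{and}\quad\Delta=3+\nu,\qquad\text{with R-charge } r.$$

If $P_+$ or $P_-$ vanishes, the corresponding row and column are deleted, and the mode $\Delta=3+\nu$ is lost. For constant $\psi$ only $\Delta=2$ remains.

**(ii)** Take $\sigma=0$ and $q=(-D_2^\dagger\psi,\ D_1^\dagger\psi)$, which is nonzero exactly when $P_-\neq0$. Here $\mathsf N=t-3$ and $\mathsf F^\dagger\mathsf F=P_-$. Hence $M^2+4=(t-1)^2+P_-=\nu^2$, and

$$\Delta=2+\nu,\qquad\text{with R-charge } r-2.$$

The conjugate construction gives the same dimension with R-charge $r+2$, exactly when $P_+\neq0$.

**(iii)** On $\mathcal K$ we have $M^2=t_i(t_i+4)$. By rank and nullity, $\dim\mathcal K$ is the number of harmonics with $P_+=0$ plus the number with $P_-=0$.

The harmonics with $P_+=0$ are the holomorphic polynomials in $z_1,z_2$ on brane I, and $z_3^k$ on brane II. Those with $P_-=0$ are their conjugates. It follows that $\mathcal K$ is spanned by the evident solutions

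$$q=(\bar f,0),\qquad q=(0,f),$$

where $f$ is any holomorphic polynomial of degree $k$ on brane I, and $f=z_2^k$ on brane II.

With $\Delta^c$ as in (1.3), these modes have $t_1=-\Delta^c$ and $t_2=\Delta^c-3$. Their masses are

$$M^2=\Delta^c(\Delta^c-4),\qquad M^2=(\Delta^c+1)(\Delta^c-3).$$

### 4.4 The meson spectrum

For each $\psi$, the vector and the modes (i) and (ii) are exactly the bosons of a vector multiplet with primary dimension $1+\nu$. The conditions $P_\pm=0$ are the shortening conditions $1+\nu=2\pm\frac32r$, and they remove precisely the required states.

The modes (iii) are the bosons of chiral multiplets with primary dimension $\Delta^c$. On brane I at $k=0$, both have $M^2=-\frac{15}4$. Supersymmetry then requires the alternative quantisation $\Delta=\frac32$ [21] for one of them, and either choice gives the same dimensions and charges.

Every multiplet contains bosons, so no multiplet has been missed. The fermions are those listed in section 3.2. This establishes (1.1)–(1.3). The lightest unprotected primaries have $\Delta=1+\sqrt7$ on brane I and $\Delta=1+\frac14\sqrt{73}$ on brane II.

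Each scalar mode obeys the Klein–Gordon equation on $AdS_5$. Its frequencies in global coordinates are

$$\omega=\Delta+\ell+2n,\qquad \ell,n=0,1,2,\dots,$$

with no shift.

The term $-\frac9{16}$ in the $\omega^2$ of [15] comes from a radial operator containing $\frac52\tanh\rho$ in place of $\tanh\rho$. The $AdS_5$-invariant action (2.7) cannot produce this. The expansion in [15] uses polar coordinates that degenerate on the brane. For the regular field $w$ the mass operator is (4.4), which replaces both D7 spectra given there.

### 4.5 Comparison with the superconformal index

As an independent check, add $\tilde Q\Phi_aQ$ to the Leigh–Strassler superpotential, with $a=3$ for brane I and $a=1$ for brane II. Give the adjoint fields $\Phi_i$ fugacities $v_i$, with $v_1v_2=v_3=(\mathsf{pq})^{1/2}$, and let $E=(1-\mathsf p)(1-\mathsf q)$. The single-letter indices satisfy

$$1-f_{\rm adj}=\frac1E\prod_i(1-v_i),\qquad f_{\rm fund}=\frac{v_3(1-v_a)}{\sqrt{v_a}\,E}.$$

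The large-$N$ gauge integral is Gaussian [22] and gives the single-meson index $I=f_{\rm fund}^2/(1-f_{\rm adj})$. Thus

$$E\,I_{\rm I}=\frac{v_3-v_3^2}{(1-v_1)(1-v_2)},\qquad E\,I_{\rm II}=\frac{v_3v_2}{1-v_2}-\frac{v_3^2}{1-v_3}.$$

Up to flavour characters, a chiral multiplet contributes $v_3^r/E$, and a vector multiplet with $\Delta=2+\frac32r$ contributes $-v_3^{r+2}/E$. The positive terms are exactly the towers (1.3). The negative terms are exactly the harmonics with $P_+=0$.

## 5 D5 probe brane fluctuations

We now show that the D5-brane of [15] is unstable. It wraps $AdS_4$ and the torus $z_3=0$, $|z_1|=|z_2|$. Consider the deformation $|z_1|=\cos(\frac\pi4+\frac\delta2)$, with $\delta$ depending only on the $AdS_4$ coordinates.

This mode decouples at quadratic order, for three reasons:

- The pullbacks of $B$ and $Y$ vanish on $z_3=0$ for every $\delta$, so $\delta$ does not enter $\mathcal F$ or $Y$ at first order.
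- The quadratic WZ terms are these first-order forms multiplied by the displacement inside $AdS_5$.
- The metric is even under $z_3\to-z_3$ and under reflection in $AdS_4$, so it produces no mixing.

The action for $\delta$ is therefore the volume computed from (2.4):

$$\mathcal L\propto-\cos\delta\,\sqrt{1+\tfrac13(\partial\delta)^2}=-1-\tfrac16\big[(\partial\delta)^2-3\delta^2\big]+\dots$$

Hence $M^2=-3$, which violates the $AdS_4$ Breitenlohner–Freedman bound $M^2\ge-\frac94$ [23]. This brane is neither stable nor supersymmetric, and it does not define a unitary meson spectrum.

## 6 Conclusion

We have shown that two D7-brane embeddings in the PW background are supersymmetric, and found their full Kaluza–Klein spectra in the probe limit. The calculation rests on (4.3), which reduces a coupled system on a warped, squashed sphere to angular momentum algebra. The bosonic spectrum was derived directly from the brane action, and the fermionic one follows by supersymmetry.

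This settles the questions left open in [15]: the D7-brane there is supersymmetric and has no ground-state shift, while the D5-brane is unstable. We have not treated massive quarks, backreaction or other D5-brane embeddings.

## A Explicit form of the fluxes

Write $(z_1,z_2)=c(\hat z_1,\hat z_2)$ and $z_3=se^{i\beta}$. Put $\hat\Pi=\Pi/c^2$, $\hat\eta={\rm Im}\sum\bar{\hat z}_id\hat z_i$ and $u=sc/X$. Then $d\hat\Pi=2i\hat\eta\wedge\hat\Pi$ and $d\hat\eta\wedge\hat\Pi=0$. The metric is

$$ds_5^2=\frac{4c^2}{3X}|\hat\Pi|^2+\Big[\tfrac23d\theta^2+\frac4{3X}\big(c^2\hat\eta^2+\tfrac12s^2d\beta^2\big)+\frac4{9X^2}(c^2\hat\eta-s^2d\beta)^2\Big]. \tag{A.1}$$

Let $*_3$ be the Hodge star of the bracket, whose volume form is $\frac89u\,d\theta\wedge\hat\eta\wedge d\beta$. From (2.2),

$$A_2=\kappa ce^{-i\beta}p\wedge\hat\Pi,\qquad dA_2=\kappa ce^{-i\beta}\mathcal P\wedge\hat\Pi,$$

$$p=d\theta-iu(2\hat\eta+d\beta),\qquad \mathcal P=4u\,\hat\eta\wedge d\beta-\frac{2i}{X^2}d\theta\wedge\big[2c^2\hat\eta-s^2(3+s^2)d\beta\big],$$

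$$X*_3\mathcal P=3X\,d\theta-iu\big[2(5+s^2)\hat\eta+(3-s^2)d\beta\big].$$

Differentiation gives $d(\bar z_3\Pi)=ce^{-i\beta}(4p-X*_3\mathcal P)\wedge\hat\Pi$. Therefore

$$-4A_2+\kappa\,d(\bar z_3\Pi)=-\kappa ce^{-i\beta}X(*_3\mathcal P)\wedge\hat\Pi=\pm iX*_5dA_2.$$

The real part is $\pm X*_5dC_2$ and has exterior derivative $-4H$. This proves (2.3).

On brane I, (2.2) and (2.3) give $h=-2\kappa\,{\rm Re}(\bar w\,d\Pi)$ and $\tilde h=-3\kappa\,{\rm Re}(\bar w\Pi)$. By (2.4), $\tilde h=*h$.

Near brane II, $\hat\Pi=-e^{2i\alpha}d\zeta$ and $\hat\eta=d\alpha+{\rm Im}(\bar\zeta d\zeta)$ to the required order. Substitution in (A.1) gives $V_0^{\rm II}$. With $\chi=\chi_1+i\chi_2=we^{i(\alpha-\beta)}$ we also obtain

$$h=-\kappa\,{\rm Re}(\chi\mathcal P),\qquad \tilde h=X*_3h=-\kappa\big[3X\chi_1d\theta+2(5+s^2)u\chi_2\,d\alpha+(3-s^2)u\chi_2\,d\beta\big]. \tag{A.2}$$

The orientation of $\Sigma_{\rm II}$ is opposite to that of $*_3$, so $\varsigma_{\rm II}=-1$.

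## B Explicit form of the mass operator on brane II

Both sides of (4.3) define smooth differential operators, so it suffices to work at $0<\theta<\frac\pi2$. Put $b=\sqrt{3/8}$, so that $\kappa=\frac89b$, and let $(b_1,b_2)=(\sqrt3\,b,\,b)$. With upper signs for $i=1$,

$$D_i=b_ie^{i(\beta\pm\alpha)}(\partial_\theta+iK_i),\qquad K_i=\mp\tan\theta\,\partial_\alpha+\cot\theta\,\partial_\beta,\qquad T=\tfrac34\partial_\alpha+\tfrac32\partial_\beta. \tag{B.1}$$

Write $q_i=e^{i(\beta\pm\alpha)}(x_i+iy_i)$ and $\varrho=(3s^2-1)/X$. Since $\iota_wB=\kappa\,{\rm Re}(\chi p)$, the components of $\Xi$ are

$$(x_1,y_1,x_2,y_2,\sigma)=\Big(-\frac{\chi_1}{\sqrt3},\ \frac{\varrho\chi_2}{\sqrt3},\ \chi_1,\ \chi_2,\ -\frac{u\chi_2}b\Big).$$

The identities $\varrho K_1+K_2=uT/b^2$ and $\varrho^2+8u^2=1$ show that $\Xi\perp[\varphi]$ and $|\Xi|^2=\frac43|w|^2$.

Let $\nabla\lambda=[d\lambda]$. Since $\nabla^\dagger\Xi=0$, we may compute $\mathsf M\Xi$ using $\mathsf M+\nabla\nabla^\dagger$. By (4.1), this operator acts as

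$$\sigma\mapsto(\Lambda-4)\sigma+2\,{\rm Im}\sum_i D_i^\dagger q_i,$$

$$q_i\mapsto\big(\Lambda-t^2-2t+t_i(t_i+4)+[D_i,D_i^\dagger]\big)q_i+2iD_i\sigma.$$

In real components it reads

$$\begin{aligned}x_i&\mapsto\Lambda'x_i+U_iy_i-2b_iK_i\sigma,\\ y_i&\mapsto\Lambda'y_i-U_ix_i+2b_i\partial_\theta\sigma,\\ \sigma&\mapsto(\Lambda-4)\sigma-2\sum_ib_i\big[(\partial_\theta+\cot\theta-\tan\theta)y_i-K_ix_i\big],\end{aligned}$$

where $\Lambda'=\Lambda+3/(2s^2c^2)$ and

$$U_1=(3\tan^2\theta+\tfrac92)\partial_\alpha+(3\cot^2\theta+6)\partial_\beta,\qquad U_2=-(3\tan^2\theta+\tfrac32)\partial_\alpha+(3\cot^2\theta+6)\partial_\beta.$$

**Mixed terms.** We have $\langle[\varphi],\mathsf M\Xi\rangle=\int\mu\,\varphi(Z)$, with

$$Z=\sum_ib_i\big[(\mathsf M\Xi)_{x_i}\partial_\theta+(\mathsf M\Xi)_{y_i}K_i\big]+(\mathsf M\Xi)_\sigma T.$$

Put $f=u\chi_2$, so that $(\varrho-1)\chi_2=-2f\cot\theta$ and $(\varrho+1)\chi_2=4f\tan\theta$. The second derivatives cancel because of the operator identities

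$$\tan\theta\,\Lambda'\cot\theta-\Lambda=\frac3{sc}\partial_\theta=\Lambda-\cot\theta\,\Lambda'\tan\theta.$$

What remains is

$$\begin{aligned}
Z^\theta/b&=(\varrho U_1+U_2+6uK_1+2uK_2)\chi_2\\&=\frac2{sc}\big[2(5+s^2)\partial_\beta-(3-s^2)\partial_\alpha\big]f,\\[4pt]
Z^\alpha/b&=\tan\theta\,(3\partial_\alpha-U_1-U_2)\chi_1+\Big[\Big(\frac6{sc}-2\tan\theta\Big)\partial_\theta-4\Big]f\\&=\frac2{sc}\big[-3X\partial_\beta\chi_1+\partial_\theta\big((3-s^2)f\big)\big],\\[4pt]
Z^\beta/b&=\big[\cot\theta\,(U_1-U_2)+6\tan\theta\,\partial_\alpha\big]\chi_1-\Big[\Big(\frac{12}{sc}+8\cot\theta+12\tan\theta\Big)\partial_\theta+8\Big]f\\&=\frac2{sc}\big[3X\partial_\alpha\chi_1-2\partial_\theta\big((5+s^2)f\big)\big].
\end{aligned}$$

Comparison with (A.2) gives $Z^l=\frac9{4sc}\epsilon^{lmn}\partial_m\tilde h_n$, with $\epsilon^{\theta\alpha\beta}=1$. Integrating by parts,

$$\langle[\varphi],\mathsf M\Xi\rangle=2\int\mu\,d\varphi\cdot h,$$

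which is the mixed term of (2.8).

**Terms quadratic in $w$.** Let $\mathcal L_0=\frac43|d\chi|^2+8\chi_1(s^{-2}\partial_\beta-\tan^2\theta\,\partial_\alpha)\chi_2$. The component formulas give

$$\langle\Xi,\mathsf M\Xi\rangle=\int\mu\Big[\mathcal L_0+\frac{2|\chi|^2}{s^2c^2}+\tfrac{16}3u^2\chi_2^2\Big]. \tag{B.2}$$

The coefficient of $\chi_2^2$ here is the sum of four contributions:

- $4/X^2$ from the derivatives of $\varrho$ and $u$;
- $2/(s^2c^2)-4/X^2$ from $\Lambda'-\Lambda$;
- $-\frac{32}3u^2$ from $-4\sigma^2$;
- $16u^2$ from the $\sigma y_i$ terms.

On the other side, substituting $\zeta=\chi e^{i(\beta-2\alpha)}/c$ in (2.9) and using (A.2) gives

$$2V_0\simeq\mathcal L_0+\Big(\frac2{s^2c^2}-8\Big)|\chi|^2,\qquad 2|h|^2=8|\chi|^2+\tfrac{16}3u^2\chi_2^2.$$

Their sum is the integrand of (B.2). This completes the proof of (4.3).
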